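# A short proof of the Delzant–Py theorem on cubulable Kähler groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that essential, non-elementary actions of Kähler groups on irreducible CAT(0) cube complexes come from fibrations over curves, and deduce the classification of cubulable Kähler groups and manifolds. Each halfspace gives a holomorphic 1-form on the universal cover. Stokes' theorem shows that all these forms are proportional, and their Poincaré series define the fibration. The proof also removes the local finiteness hypothesis from the factorization theorem.

## 1. Results

Manifolds are connected and cube complexes are finite dimensional. A *surface group* is the fundamental group of a closed orientable surface of genus at least 2. An action is *essential* if no orbit lies in a bounded neighbourhood of a halfspace. A point counts as a Euclidean flat.

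**Theorem A.** *Let $M$ be a compact Kähler manifold, and let $\Gamma=\pi_1(M)$ act essentially on an irreducible CAT(0) cube complex $X$, not necessarily locally finite. Assume that $\Gamma$ fixes no point of the visual boundary and preserves no Euclidean flat.*

*Then there is a holomorphic map with connected fibres from $M$ onto a hyperbolic orbifold Riemann surface $\Sigma$, such that the kernel $N$ of the surjection $\Gamma\to\pi_1^{\rm orb}(\Sigma)$ fixes a point of $X$. Consequently, a finite cover of $M$ fibres over a closed Riemann surface of genus at least 2, inducing a surjection of fundamental groups with kernel $N$.*

**Theorem B.** *Let a Kähler group $\Gamma$ act properly, cocompactly and essentially on a locally finite CAT(0) cube complex $X=X_1\times\dots\times X_r$, with each $X_i$ irreducible and unbounded. Then $\Gamma$ has a finite-index subgroup $\Gamma_*=G_1\times\dots\times G_r$, where each $G_i$ is $\mathbb Z$ or a surface group. Each $X_i$ contains a nonempty convex $\Gamma_*$-invariant set on which the action factors through $G_i$.*

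**Corollary C.** *A Kähler group acting properly and cocompactly on a locally finite CAT(0) cube complex is virtually a product of surface groups and a free abelian group.*

**Theorem D.** *If a compact Kähler manifold is homotopy equivalent to a compact nonpositively curved cube complex, then a finite cover of it is a topologically trivial holomorphic principal torus bundle over a product of Riemann surfaces. If the manifold is projective, a finite cover is a product of an abelian variety and Riemann surfaces.*

### Previous work

These results are due to Delzant and Py [DP], with $X$ locally finite in Theorem A. Theirs is the only proof I know, and I follow the numbering of its 2016 version. Earlier results treat trees [GS], hyperbolic groups [DG], and Coxeter and right-angled Artin groups [P]. Bregman, Groves and Zhu [BGZ] treat relatively geometric actions of certain relatively hyperbolic groups, where $X$ need not be locally finite.

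The proof of Theorem A in [DP] works on the noncompact cover associated with one hyperplane. It uses:

- strongly separated hyperplanes and a ping-pong construction;
- the Dirichlet problem on the space of ends;
- the filtered-ends theorem of Delzant–Gromov and Napier–Ramachandran;
- an auxiliary plurisubharmonic function, constructed by gluing;
- theorems that turn a compact leaf into a fibration and descend it to a finite cover of $M$.

Their proof of Theorem B also uses the Caprace–Sageev theorem on regular rank-one elements, and the Bridson–Howie–Miller–Short theorem on subgroups of products of surface groups.

### What is new

The proof below uses none of these ingredients. It treats all halfspaces at once and integrates over the compact manifold $M$. The key observation is that disjoint hyperplanes have zero cup product, so their holomorphic 1-forms are proportional. Irreducibility then makes *all* the forms proportional.

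Local finiteness plays no role in this argument. This answers the first question of [DP, §5].

Several underlying ideas are borrowed. The Hilbert space of halfspaces is that of Niblo–Reeves [NiR]. Using non-amenability to attach a harmonic function to a hyperplane comes from [DG, DP]. Lemma 3 is in the spirit of Gromov's cup product lemma [G, NR], with Hilbert-space coefficients as in work of Mok and Jost–Zuo. Poincaré series of $L^2$ holomorphic sections appear in [G, K]. The deduction of Theorem D is that of [DP], following Siu, and is included for completeness.

## 2. Quoted facts

A *halfspace* $h$ is a component of the complement of a hyperplane, and $h^*$ is the other component. Let $\mathcal H$ be the set of halfspaces. Two halfspaces *cross* if their hyperplanes are distinct and meet. Thus $k$ fails to cross $h$ exactly when one of $k,k^*$ is contained in one of $h,h^*$. A pairwise crossing family has at most $\dim X$ members.

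Besides textbook analysis and geometry, Theorem A uses three facts.

**(F1)** If $X$ is irreducible, the graph on $\mathcal H$ that joins non-crossing halfspaces is connected [CS, §2.5].

**(F2)** Suppose that $\Gamma$ acts essentially on $X$ without a fixed point at infinity. Then for every $h$ there is $g\in\Gamma$ with $h^*\subset gh$. If moreover $\Gamma$ preserves no flat, there are three pairwise disjoint halfspaces [CS, Flipping Lemma and Theorem E]. Neither statement requires local finiteness.

**(F3)** Let $M\to\Sigma$ be a holomorphic surjection onto a Riemann surface, with connected fibres, and let $L$ be a smooth fibre. Make $\Sigma$ an orbifold by assigning to each point the gcd of the multiplicities of its fibre. Then
$$\pi_1(L)\to\pi_1(M)\to\pi_1^{\rm orb}(\Sigma)\to1$$
is exact [C, §4].

## 3. Proof of Theorem A

The group $\Gamma$ acts on $\mathbb R^{\mathcal H}$ and on $V=\ell^2(\mathcal H)$ by permuting coordinates. For a vertex $v$, let $\mathbf 1_v\in\mathbb R^{\mathcal H}$ be the indicator function of $\{h:v\in h\}$. Then
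$$g\mathbf 1_v=\mathbf 1_{gv},\qquad \|\mathbf 1_v-\mathbf 1_{v'}\|^2=2d_1(v,v'),\tag{1}$$
where $d_1$ is the distance in the 1-skeleton.

Fix a vertex $o$. By essentiality, every hyperplane separates two points of $\Gamma o$, so $\mathcal H$ is countable. Since $\Gamma o$ goes arbitrarily deep into both $h$ and $h^*$,
$$\text{infinitely many translates of $h$ contain $o$, and infinitely many do not.}\tag{2}$$

### Step 1. There is no invariant mean

A *mean* is a finitely additive probability measure defined on all subsets.

**Lemma 1.** *There is no $\Gamma$-invariant mean on $\mathcal H$.*

*Proof.* Suppose $\nu$ is one. Put
$$I(h)=\{k: k\subset h\text{ or }k^*\subset h\},\qquad \mu(h)=\nu(I(h)).$$
The function $\mu$ is monotone and $\Gamma$-invariant. By (F2), $\mu(h^*)\le\mu(h)$ for all $h$, so $\mu(h^*)=\mu(h)$. If $h\subset k$, then
$$\mu(h)\le\mu(k)=\mu(k^*)\le\mu(h^*)=\mu(h).$$
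By (F1), $\mu$ is therefore constant.

Take pairwise disjoint halfspaces $h_1,h_2,h_3$. Then $I(h_1)$ and $I(h_2)$ are disjoint subsets of $I(h_3^*)$. Hence $2\mu\le\mu$, so $\mu=0$.

The halfspaces not crossing $h$ thus form a null set, namely $I(h)\cup I(h^*)$. Given finitely many halfspaces, there is therefore another crossing all of them. This produces arbitrarily large pairwise crossing families, contradicting $\dim X<\infty$. ∎

Let $S$ be a finite generating set of $\Gamma$. By Lemma 1, there is a constant $\kappa$ such that
$$\|v\|^2\le \kappa\sum_{s\in S}\|sv-v\|^2\qquad(v\in V).\tag{3}$$
Indeed, otherwise there are almost invariant unit vectors. Their squares are almost invariant probability measures, and any weak-* cluster point of these is an invariant mean.

### Step 2. One harmonic function for each halfspace

Let $\widetilde M$ be the universal cover of $M$. A family $f=(f_h)_{h\in\mathcal H}$ of functions or forms on $\widetilde M$ is *equivariant* if $g^*f_{gh}=f_h$ for all $g,h$. For functions, this says $f(gx)=gf(x)$. The function $\|f\|^2=\sum_h|f_h|^2$ then descends to $M$.

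We first construct a smooth equivariant family $\chi$ of functions such that:

- **(a)** on each compact set, $\chi_h$ equals the constant $\mathbf 1_o(h)$ for all but finitely many $h$;
- **(b)** $d\chi_h\wedge d\chi_k=0$ whenever $h$ and $k$ do not cross.

Since $X$ is contractible, there is a continuous equivariant map $\psi:\widetilde M\to X$. The *open star* of a vertex is the union of the relative interiors of the cubes containing it. These stars form an open cover of $X$.

Lift a sufficiently fine finite partition of unity on $M$. This gives finitely many $\rho_j\in C_c^\infty(\widetilde M)$ with $\sum_{j,g}\rho_j(g^{-1}x)=1$, such that $\psi(\operatorname{supp}\rho_j)$ lies in the open star of a vertex $v_j$. Set
$$\chi(x)=\sum_{j}\sum_{g\in\Gamma}\rho_j(g^{-1}x)\,\mathbf 1_{gv_j}.$$
The sum is locally finite, so (1) gives (a).

Near a point $x$, the vertices $gv_j$ that contribute all belong to the smallest cube containing $\psi(x)$. Hence $\chi_h$ is constant near $x$ unless the hyperplane of $h$ cuts that cube. Distinct hyperplanes cutting the same cube cross, and $\chi_{h^*}=1-\chi_h$. This gives (b).

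**Lemma 2.** *There is a smooth equivariant family $\varphi$ of real functions such that each $u_h=\chi_h+\varphi_h$ is harmonic and nonconstant, and*
$$\sum_h\|\varphi_h\|_{C^j(K)}^2<\infty\quad\text{for every compact }K\subset\widetilde M\text{ and every }j.\tag{4}$$

*Proof.* Let $E$ be the Hilbert space of equivariant families $\xi$ of real $W^{1,2}_{\rm loc}$ functions with $\int_M(\|\xi\|^2+\|d\xi\|^2)<\infty$.

Choose a relatively compact fundamental domain $D$. Choose a connected, relatively compact smooth domain $\Omega$ containing $D$ and all $sD$ with $s\in S$. Apply (3), and then the usual Poincaré inequality on $\Omega$ to each coordinate:
$$\int_M\|\xi\|^2\le \kappa\sum_{s\in S}\int_D\|\xi(sx)-\xi(x)\|^2\le \kappa'\int_\Omega\|d\xi\|^2\le\kappa''\int_M\|d\xi\|^2 .$$
So $\int_M\|d\xi\|^2$ defines an equivalent Hilbert norm on $E$. By the Riesz theorem, there is $\varphi\in E$ such that $u=\chi+\varphi$ satisfies
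$$\int_M\langle du,d\xi\rangle=0\qquad(\xi\in E).$$

Given $h$ and $\eta\in C_c^\infty(\widetilde M)$, take $\xi(x)=\sum_g\eta(g^{-1}x)\delta_{gh}$, where $(\delta_k)$ is the standard basis of $V$. The identity unfolds to $\int_{\widetilde M}\langle du_h,d\eta\rangle=0$. Thus $u_h$ is harmonic, and in particular smooth.

Let $K'$ be a relatively compact neighbourhood of $K$. By (a), all but finitely many $\varphi_h$ are harmonic on $K'$. These satisfy the interior estimate $\|\varphi_h\|_{C^j(K)}\le c\|\varphi_h\|_{L^2(K')}$, with $c$ independent of $h$. Squaring and summing gives (4). In particular,
$$u(x)-\mathbf 1_o\in V\quad\text{for all }x\in\widetilde M.\tag{5}$$

Finally, if $u_h$ were a constant $t$, then $u_{gh}=t$ for every $g$. By (2) and (5), this would force both $t=0$ and $t=1$. ∎

### Step 3. The forms are proportional

Put $\alpha_h=\partial u_h$. This is an equivariant family of $(1,0)$-forms, none identically zero.

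**Lemma 3.** *The $\alpha_h$ are closed and holomorphic, and $\alpha_h\wedge\alpha_k=0$ for all $h,k$.*

*Proof.* This is clear if $n=\dim_{\mathbb C}M$ is 1, so assume $n\ge2$. Let $\omega$ be the Kähler form. We use the pointwise Hodge–Riemann relation
$$\theta\wedge\bar\theta\wedge\omega^{n-2}=\pm c_n|\theta|^2\omega^n,\qquad c_n>0,$$
where the sign is $+$ for $(2,0)$-forms and $-$ for primitive $(1,1)$-forms.

By (a), (4) and Cauchy–Schwarz, all the series below converge locally uniformly with all derivatives. They are $\Gamma$-invariant, so they define smooth forms on $M$.

Since $u_h$ is harmonic, the $(1,1)$-form $d\alpha_h=\bar\partial\partial u_h$ is primitive. Stokes' theorem gives
$$0=\int_M d\Big(\sum_h\alpha_h\wedge\overline{d\alpha_h}\wedge\omega^{n-2}\Big)=-c_n\int_M\sum_h|d\alpha_h|^2\,\omega^n .$$
So each $\alpha_h$ is closed, and hence holomorphic.

Let $\mathcal P$ be the set of non-crossing pairs $(h,k)$. For such a pair, (b) gives
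$$du_h\wedge du_k=d(\varphi_h\,du_k-\varphi_k\,d\chi_h).$$
The $(2,0)$-part of the left side is $\alpha_h\wedge\alpha_k$. For reasons of type, only this part survives multiplication by the closed form $\overline{\alpha_h\wedge\alpha_k}\wedge\omega^{n-2}$. Applying Stokes' theorem again,
$$\begin{aligned}0&=\int_M d\Big(\sum_{(h,k)\in\mathcal P}(\varphi_h\,du_k-\varphi_k\,d\chi_h)\wedge\overline{\alpha_h\wedge\alpha_k}\wedge\omega^{n-2}\Big)\\&=c_n\int_M\sum_{(h,k)\in\mathcal P}|\alpha_h\wedge\alpha_k|^2\,\omega^n .\end{aligned}$$

Thus $\alpha_h\wedge\alpha_k=0$ for non-crossing pairs. On a connected complex manifold, having zero wedge product is an equivalence relation on holomorphic 1-forms that are not identically zero. So (F1) extends the conclusion to all pairs. ∎

### Step 4. Poincaré series give the fibration

**Lemma 4.** *There is a holomorphic surjection $F:M\to\Sigma$ onto a compact Riemann surface, with connected fibres, such that every $\alpha_h$ restricts to zero on the preimage in $\widetilde M$ of a general fibre.*

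*Proof.* We use an elementary fact: *the power sums $\sum_h a_h^m$, $m\ge2$, of a square-summable family of complex numbers determine its set of nonzero values.* Indeed, they are the Taylor coefficients of the meromorphic function
$$t\mapsto\sum_h \frac{a_h^2t^2}{1-a_ht},$$
whose poles are exactly the reciprocals of those values.

*A nonconstant meromorphic function.* Fix $h_0$, put $\alpha=\alpha_{h_0}$, and write $\alpha_h=a_h\alpha$. The $a_h$ are meromorphic functions, holomorphic where $\alpha\ne0$. For $m\ge2$, the series
$$s_m=\sum_h\alpha_h^{\,m}$$
converges to a $\Gamma$-invariant holomorphic section of $\operatorname{Sym}^m\Omega^1_{\widetilde M}$. We have $s_m=p_m\alpha^m$, where $p_m$ is meromorphic and equals $\sum_ha_h^m$ wherever $\alpha\neq0$.

Since $a_{h_0}=1$, the elementary fact gives an $l\ge 2$ with $p_l\not\equiv0$. The ratios
$$R_m=s_m^{\,l}/s_l^{\,m}=p_m^{\,l}/p_l^{\,m}$$
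are $\Gamma$-invariant, so they are meromorphic functions on $M$.

Suppose they are all constant. On a small ball where $\alpha$ and $p_l$ do not vanish, choose a holomorphic $\lambda$ with $\lambda^l=p_l$, and put $b_h=a_h/\lambda$. Then $(\sum_hb_h^m)^l=R_m$, so all these power sums are constant on the ball. By the elementary fact, each $b_h$ takes values in a fixed countable set, and so is constant. Hence $a_h=b_h/b_{h_0}$ is constant on the ball, and therefore on $\widetilde M$. These constants are nonzero.

Equivariance now reads $a_{gh}\,g^*\alpha=a_h\alpha$, so $a_{gh}/a_h$ is independent of $h$. This ratio has modulus 1, because $\sum_h|a_{gh}|^2=\sum_h|a_h|^2<\infty$. Thus $|a_h|=1$ on the orbit of $h_0$, which is infinite by (2). This contradicts square-summability.

So some $R=R_m$ is nonconstant. Since $da_h\wedge\alpha=d\alpha_h=0$, termwise differentiation gives
$$dR\wedge\alpha=0.\tag{6}$$

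*No indeterminacy.* This part is the classical Castelnuovo–de Franchis argument. Near $x\in\widetilde M$, write $\alpha=df$ with $f(x)=0$, and $R=P/Q$ with coprime holomorphic germs. Suppose $P(x)=Q(x)=0$.

For each $t\in\mathbb C$, choose an irreducible component $Z_t$ of the hypersurface germ $\{P=tQ\}$. By coprimality, the $Z_t$ are distinct and none lies in $\{Q=0\}$. At a general point of $Z_t$ we can write $R-t=w^e$, where $w$ is a local coordinate defining $Z_t$. Then (6) gives $dw\wedge df=0$. So $f$ is constant on $Z_t$, with value $f(x)=0$. The germ $\{f=0\}$ therefore has infinitely many irreducible components, which is impossible.

Thus $R:M\to\mathbb P^1$ is holomorphic. Let $F:M\to\Sigma$ be its Stein factorization. A general fibre of $F$ is a component of a regular fibre of $R$. By (6), $dR\wedge\alpha_h=0$ for all $h$, so every $\alpha_h$ restricts to zero on the preimage of that fibre. ∎

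### Step 5. The kernel fixes a point

Let $L$ be a general fibre, and let $N$ be the image of $\pi_1(L)$ in $\Gamma$. By (F3), $N$ is normal and $\Gamma/N=\pi_1^{\rm orb}(\Sigma)$.

The group $N$ preserves a component $\widetilde L$ of the preimage of $L$. Each $du_h=\alpha_h+\bar\alpha_h$ restricts to zero on $\widetilde L$. So $u$ takes a single value $w\in\mathbb R^{\mathcal H}$ there, and $N$ fixes $w$. By (1) and (5), every $g\in\Gamma$ fixing $w$ satisfies
$$\sqrt{2d_1(o,go)}=\|g\mathbf 1_o-\mathbf 1_o\|\le2\|w-\mathbf 1_o\|<\infty .\tag{7}$$
Hence the orbit $No$ is bounded, and $N$ fixes its circumcentre in the complete CAT(0) space $X$.

Next we show that $\Sigma$ is hyperbolic. Since $\Gamma o$ is unbounded, (7) gives some $g$ with $gw\ne w$. The vector $gw-w$ lies in $V$, and it is $N$-invariant because $N$ is normal. Its normalized square is an $N$-invariant probability measure on $\mathcal H$. If $\Gamma/N$ were amenable, averaging this measure would contradict Lemma 1. Non-hyperbolic closed 2-orbifolds have virtually abelian fundamental groups, so $\Sigma$ is hyperbolic.

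Finally, take a torsion-free subgroup of finite index $d$ in $\pi_1^{\rm orb}(\Sigma)$. It defines covers $\Sigma_1\to\Sigma$ and $M_1\to M$, where $\Sigma_1$ is a surface of genus at least 2. The map $F$ lifts to a holomorphic surjection $M_1\to\Sigma_1$, which is onto on fundamental groups with kernel $N$. The $d$ lifts of $L$ map onto the $d$ points above $F(L)$. So the general fibre is connected, and hence all fibres are. This proves Theorem A. ∎

## 4. Proof of Theorem B and Corollary C

We pass freely to finite-index subgroups. These are still Kähler and still act properly, cocompactly and essentially. By [CS, Proposition 2.6], automorphisms permute the irreducible factors, so we may assume that $\Gamma$ preserves each $X_i$. As $X_i$ is locally finite, each orbit in $X_i$ meets each bounded set in finitely many points.

We first treat the factors to which Theorem A does not apply.

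**Lemma 5.** *If $\Gamma$ preserves a flat in $X_i$ or fixes a point of $\partial_\infty X_i$, then a finite-index subgroup has infinite cyclic image in $\operatorname{Aut}(X_i)$.*

*Proof.* On an invariant flat, $\Gamma$ acts through a discrete cocompact group, so virtually by translations (Bieberbach). We may therefore assume that $\Gamma$ fixes a point $\zeta\in\partial_\infty X_i\subset\partial_\infty X$.

*A central hyperbolic element.* This part is standard. Choose $g_n\in\Gamma$ so that $g_no$ tends to infinity at bounded distance from a ray to $\zeta$. For each generator $s$, the distances $d(o,g_n^{-1}sg_no)$ are bounded. By properness, after passing to a subsequence, $g_n^{-1}sg_n$ is independent of $n$. The elements $g_ng_1^{-1}$ are then central, and they move a point of $X_i$ arbitrarily far.

A central element fixing a point of $X_i$ fixes its whole orbit. By cocompactness, its displacement is then bounded by a uniform constant. So some central $z$ has no fixed point in $X_i$. Elements of $\Gamma$ are semisimple on $X$, and hence on $X_i$ [BH, II.6.9–6.10]. Thus $z$ is hyperbolic on $X_i$.

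*Every hyperplane crosses an axis.* The union of the axes of $z$ is convex and $\Gamma$-invariant, so by essentiality it meets every hyperplane of $X_i$. Each hyperplane therefore either contains an axis or crosses one transversally. In the second case it crosses every axis transversally [CS, Lemma 2.3]. Hyperplanes of the first kind thus meet all those of the second kind. The second kind occurs because axes are unbounded. By (F1), all hyperplanes are of the second kind.

*Conclusion.* Fix an axis $\sigma$. Only finitely many hyperplanes meet a compact segment of $\sigma$, so $\langle z\rangle$ has finitely many orbits of halfspaces. Pass to the finite-index subgroup preserving each of these orbits; it contains $z$.

Given $g$ in this subgroup, there is a unique integer $t(h)$ with $gh=z^{t(h)}h$, and $t(h^*)=t(h)$. If $h\subset k$, applying $g^n$ gives
$$z^{n(t(h)-t(k))}h\subset k\qquad(n\in\mathbb Z).$$
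Since $h$ contains a half-line of $\sigma$ and $k$ does not contain $\sigma$, this forces $t(h)=t(k)$. By (F1), $t$ is constant. So $g$ acts as $z^t$ on all halfspaces, and hence on $X_i$. ∎

Apply Theorem A or Lemma 5 to each factor, and pass to a common finite-index subgroup. We obtain surjections $p_i:\Gamma\to Q_i$, where $Q_i$ is $\mathbb Z$ or a surface group, such that
$$Y_i=\operatorname{Fix}(\ker p_i)\subset X_i$$
is nonempty. This set is closed, convex and $\Gamma$-invariant.

**The group $Q_i$ acts freely on $Y_i$.** Let $H\le\Gamma$ be the stabilizer of $y\in Y_i$. It contains $\ker p_i$ and has infinite index. The translates of the slice $\{y\}\times\prod_{j\ne i}X_j$ form a locally finite family. So $H$ acts properly and cocompactly on this slice, and is finitely generated. By local finiteness of $X_i$, it is commensurable with all its conjugates.

Thus $p_i(H)$ is a finitely generated subgroup of infinite index in $Q_i$, commensurable with all its conjugates. Such a subgroup is trivial. This is clear for $\mathbb Z$. For a surface group we use Greenberg's classical argument. A nontrivial finitely generated subgroup is convex cocompact in the hyperbolic plane, with nonempty limit set. Here the limit set would be $Q_i$-invariant, hence the whole circle. The subgroup would then be cocompact, and so of finite index.

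**The map $p=(p_i):\Gamma\to\prod Q_i$ has finite kernel and finite-index image.** The action of $\prod Q_i$ on $\prod Y_i$ is free with locally finite orbits, so it is proper. The group $\Gamma$ acts on $\prod Y_i$ through $p$, properly and cocompactly. Both claims follow.

**Removing the kernel.** After passing to finite-index subgroups of $\Gamma$ and of the $Q_i$, we may assume that $p$ is onto and that $K=\ker p$ is central. Let $e=|K|$.

If $Q_i=\mathbb Z$, then $H^2(Q_i;K)=0$. If $Q_i$ is a surface group, then $H^2(Q_i;K)=K$, and restriction to a subgroup of index $e$ is multiplication by $e$, hence zero. In both cases a finite-index subgroup of $Q_i$ lifts isomorphically to a subgroup $G_i'\le\Gamma$.

For $i\ne j$, the commutator map $G_i'\times G_j'\to K$ is a homomorphism in each variable. So the finite-index subgroups
$$G_i=\ker\big(G_i'\to H_1(G_i';\mathbb Z/e)\big)$$
commute with one another. They generate a direct product $\Gamma_*$ of finite index in $\Gamma$, which acts on $Y_i$ through $G_i$. This proves Theorem B. ∎

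For Corollary C, subdivide the complex if necessary. A cocompact action is essential on some nonempty invariant convex subcomplex [CS, Proposition 3.5]. If this subcomplex is a point, the group is finite. Otherwise Theorem B applies to it. ∎

## 5. Proof of Theorem D

The manifold $M$ is aspherical. By §4, after passing to a finite cover,
$$\pi_1(M)=\mathbb Z^k\times\pi_1(B),$$
where $B$ is a product of Riemann surfaces of genus at least 2. The projection to $\pi_1(B)$ is induced by a holomorphic map $F:M\to B$, obtained by lifting the fibrations of Theorem A.

Let $a:M\to A$ and $B\to J$ be the Albanese maps, with compatible base points. The homomorphism $A\to J$ induced by $F$ is given on lattices by the projection $\mathbb Z^k\oplus H_1(B;\mathbb Z)\to H_1(B;\mathbb Z)$. It is therefore onto, its kernel $T$ is a complex torus, and it splits as a homomorphism of real tori. So $Z=B\times_JA$ is a topologically trivial holomorphic principal $T$-bundle over $B$.

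The holomorphic map $\Phi=(F,a):M\to Z$ induces an isomorphism of fundamental groups. Both manifolds are aspherical, so $\Phi$ is a homotopy equivalence and has degree one. The Kähler class of $M$ is then pulled back from $Z$, so $\Phi$ contracts no positive-dimensional subvariety. Thus $\Phi$ is a finite map of degree one between complex manifolds, and hence a biholomorphism.

If $M$ is projective, then $A$ and $T$ are abelian varieties. By Poincaré reducibility, the bundle $A\to J$ becomes holomorphically trivial after an isogeny of $J$. So $Z\to B$ becomes holomorphically trivial over a finite cover of $B$, which we may take to be a product of Riemann surfaces. ∎
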